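# Safety alternating automata on data words: exact complexity at every nesting depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazić proved that nonemptiness of safety one-way alternating automata with one register on infinite data words is ExpSpace-complete. We extend this theorem from one equivalence relation on the data to any number $k$ of nested equivalence relations. For each $k\ge2$ the problem is $\mathbf F_{k+1}$-complete, and for unbounded $k$ it is Ackermann-complete. The same holds for satisfiability of safety freeze LTL. In the original case $k=1$ we strengthen the lower bound: the space complexity for $n$ states is $2^{\Theta(n^2)}$. We also answer Lazić's question about data trees, where safety nonemptiness is Ackermann-complete.

## 1. Introduction

### Previous results

Lazić [1] proved that nonemptiness of safety one-way alternating one-register automata on data $\omega$-words is ExpSpace-complete, as is satisfiability of safety LTL with one register. For $n$ states, he shows that a run of length $2^{2^{O(n^2)}}$ implies an infinite run, which gives an algorithm using space $2^{O(n^2)}$. His hardness proof uses at least $n$ states to simulate a tape of length $2^n$, so it leaves the exponent undetermined.

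The problem becomes undecidable with a second register, with past operators, or without the safety restriction [1, 2]. Another way to extend the model is to use *nested data* [3]. A datum is then a $k$-tuple, such as (machine, process, thread), and one may test whether two data agree on a prefix.

Decker and Thoma [4] showed that one-register freeze LTL over nested data is decidable on finite words. Balasubramanian and Schmidt [5] showed that it is $\mathbf F_{\Omega_k}$-complete at depth $k$, where $\Omega_k$ is a tower of $k$ copies of $\omega$. We know of no earlier result on the safety fragment over infinite words for $k\ge2$.

Lazić [1] ended with two questions. The first, on safety metric temporal logic, was settled in [7]. The second asks whether nonemptiness of safety one-register alternating automata on data trees is primitive recursive. That problem is known to be decidable and nonelementary [6].

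### New results

Let $A_1(x)=2x$ and $A_{j+1}(x)=A_j^x(1)$, where the superscript denotes iteration. Thus $A_2(x)=2^x$, and $A_3$ is the tower function.

Let $T_k(n)$ be the least $T\ge1$ with the following property: for every automaton with at most $n$ states over data of depth $k$, every configuration that has a run of $T$ steps has an infinite run. The alphabet is unrestricted.

**Theorem A (nested data).** For each fixed $k\ge2$, nonemptiness of safety one-way alternating one-register automata over data of depth $k$ is $\mathbf F_{k+1}$-complete. When $k$ is part of the input, it is Ackermann-complete. The same holds for satisfiability of safety one-register freeze LTL. Moreover, for each $k\ge2$ there is a constant $c_k$ such that, for all $n\ge1$,
$$T_k(n)\le A_{k+1}(5n+6)\qquad\text{and}\qquad T_k(c_kn)>A_{k+1}(n).$$

In particular, depth 2 is Tower-complete. Every fixed depth is primitive recursive, whereas on finite words no depth is.

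**Theorem B (the original setting).** We have $T_1(n)=2^{2^{\Theta(n^2)}}$. There is $\varepsilon>0$ such that no algorithm decides nonemptiness of $n$-state automata $\mathcal A$ of depth 1 in space $2^{\varepsilon n^2}|\mathcal A|^{O(1)}$.

The upper bound in Theorem B is Lazić's, and our proof recovers it as a base case. The lower bounds are new and unconditional.

**Theorem C (trees).** Nonemptiness of the safety one-register alternating tree automata of [6] is Ackermann-complete. In particular, it is not primitive recursive.

All our lower bounds for automata hold even without disjunctions in the transition formulas.

### Methods and credit

The upper bound develops the counting arguments of [1, 9], with thresholds in the style of Rackoff [10] and an induction on windows as in Brown's lemma [11]. The new step is to extract a long run that remembers only boundedly many top-level classes, and to simulate it at depth $k-1$.

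The lower bounds use complementary counters as in Lipton [12], yardsticks as in [6, 7], and the idea of composing and iterating amplifiers [13, 14]. A safety automaton cannot demand that a subroutine ends, so our components must have no divergent executions at all.

## 2. Definitions

### Data and automata

A datum of depth $k\ge1$ is an element of $\mathbb N^k$. Let $\operatorname{lcp}(d,e)\in\{0,\dots,k\}$ be the length of the longest common prefix of $d$ and $e$, and let
$$[e]_j=\{d:\operatorname{lcp}(d,e)\ge j\}.$$
The classes $[e]_1$ are called *blocks*, and are named by their first coordinate. A *renaming* is a bijection of $\mathbb N^k$ that preserves lcp.

An automaton is a tuple $\mathcal A=(\Sigma,Q,q_I,\delta)$ with $\Sigma$ and $Q$ finite. For $q\in Q$, $a\in\Sigma$ and $0\le l\le k$, the transition $\delta(q,a,l)$ is a positive Boolean formula over the atoms $p$ and ${\downarrow}p$, for $p\in Q$. The constants true and false are allowed.

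A *thread* is a pair $(q,d)$ of a state and a register value. A *configuration* is a finite set of threads. There is a step $F\to F'$ reading $(a,e)$ if, for every $(q,d)\in F$, the formula $\delta(q,a,\operatorname{lcp}(d,e))$ is true when

- $p$ means $(p,d)\in F'$, and
- ${\downarrow}p$ means $(p,e)\in F'$.

A *run* is a sequence of steps. The word $(a_0,e_0)(a_1,e_1)\cdots$ is accepted if some infinite run from $\{(q_I,e_0)\}$ reads it. For $k=1$ this is the model of [1]. Allowing superfluous threads in $F'$ does not affect acceptance.

### Logic

Safety freeze LTL is built from letters and the tests $\uparrow_j$ and $\neg{\uparrow_j}$, using $\wedge$, $\vee$, next $\mathsf X$, release $\mathsf R$ and freeze $\downarrow$. The operator $\downarrow$ stores the current datum. The test $\uparrow_j$ says that the stored and current data have lcp at least $j$. The formula $\psi\,\mathsf R\,\chi$ says that $\chi$ holds up to and including the first position satisfying $\psi$, or forever if there is none. We write $\mathsf G\chi$ for $\text{false}\,\mathsf R\,\chi$. This is the safety fragment of the logic of [4] with $k$ linearly ordered attributes.

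The translation of [1, §2.3] turns a sentence into an equivalent automaton with linearly many states. Only two clauses change:

- $\delta(\uparrow_j,a,l)$ is true exactly when $l\ge j$, and dually for its negation.
- $\delta({\downarrow}\psi,a,l)$ is $\delta(\psi,a,k)$ with each atom $p$ replaced by ${\downarrow}p$.

The correctness proof is unchanged. It therefore suffices to prove upper bounds for automata.

### Complexity classes

We use the following standard facts [8, §§2.3, 4]. For $j\ge3$, the class $\mathbf F_j$ consists of the problems decidable in time $A_j(p(m))$ on inputs of size $m$, where $p$ is a fixed iterate of $A_{j-1}$. The class Ackermann consists of those decidable in time $A_{p(m)}(p(m))$ with $p$ primitive recursive. Reductions may take time $p(m)$ for a function $p$ of the respective kind.

Given a deterministic counter machine and a number $n$ in unary, it is $\mathbf F_j$-hard to decide whether the machine halts within $A_j(n)$ steps from zero counters. If $j$ is part of the input, this problem is Ackermann-hard.

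## 3. The upper bound

### 3.1 Forgetting blocks

We add a dummy register value $*$. It is never read, and $\operatorname{lcp}(*,e)=0$ for all $e$. If a run starts without dummy threads, deleting all its dummy threads leaves a run. The definition of $T_k$ concerns configurations without dummy threads.

For a set $K$ of blocks, put $d^K=d$ if $d$ lies in a block of $K$, and $d^K=*$ otherwise. Put $F^K=\{(q,d^K):(q,d)\in F\}$. Directly from the definitions:

$$\text{if }F\to F'\text{ reads a datum in a block of }K,\text{ then }F^K\to F'^K\text{ on the same input.}\tag{1}$$

A *forgetful step* $F\leadsto F'$ consists of a step $F\to G$ and a set $K$ with $G^K\subseteq F'$. Equivalently, it is defined like a step, except that $p$ means $(p,d^K)\in F'$ and ${\downarrow}p$ means $(p,e^K)\in F'$. Every step is a forgetful step.

Let $\operatorname{life}(F)\in\mathbb N\cup\{\infty\}$ be the supremum of the lengths of finite runs from $F$. It is invariant under renaming, and it does not decrease when threads are removed.

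**Lemma 1.**

1. If $\operatorname{life}(F)=\infty$, then $F$ has an infinite run.
2. $\operatorname{life}(F)\ge\operatorname{life}(F^K)$.
3. If $F\leadsto F'$, then $\operatorname{life}(F)\ge1+\operatorname{life}(F')$.

*Proof.* For part 1, let $c$ bound the coordinates occurring in $F$. In a finite run from $F$, we may delete every thread whose register value neither occurs in $F$ nor has been read earlier. By a renaming that fixes the data of $F$, we may also assume that the $i$-th datum read has all coordinates at most $c+i$. Runs of this form make up an infinite, finitely branching tree, so König's lemma applies.

For part 2, let $Z$ be the set of data of $F$ outside the blocks of $K$. Take a finite run from $F^K$. Permute the blocks, fixing those that occur in $F^K$, so that no datum read shares a block with a member of $Z$. Beside each thread $(q,*)$ of the run, add $(q,d)$ for every $d\in Z$. These threads see the same comparisons as $(q,*)$. The result is therefore a run, and its first configuration contains $F$.

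For part 3, suppose $F\to G$ and $G^K\subseteq F'$. Then $\operatorname{life}(G)\ge\operatorname{life}(G^K)\ge\operatorname{life}(F')$. ∎

### 3.2 Narrow runs

The *width* of a configuration is the number of blocks in which it has threads. Dummy threads do not count. Define
$$W_1(n,w)=2^n(w+1)^{2^n},\qquad W_k(n,w)=T_{k-1}\bigl(2n(w+1)\bigr)\quad(k\ge2).$$
We argue by induction on $k$, so we may assume that $T_{k-1}$ takes finite values.

**Lemma 2.** Let $\mathcal A$ have $n$ states and depth $k$. Suppose that a forgetful run $F_0\leadsto F_1\leadsto\cdots$ has $W_k(n,w)$ steps and that all its configurations have width at most $w$. Then $\operatorname{life}(F_0)=\infty$.

*Proof.* Let $k=1$. Up to renaming, a configuration is determined by the set of states paired with $*$ and, for each nonempty $R\subseteq Q$, the number of data paired with exactly the states in $R$. So there are at most $W_1(n,w)$ possibilities, and some $F_i,F_j$ with $i<j$ agree up to renaming. Lemma 1 gives
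$$\operatorname{life}(F_i)\ge j-i+\operatorname{life}(F_i).$$
Hence $F_i$ has infinite life, and so does $F_0$.

Let $k\ge2$. We may assume that only the blocks $S=\{0,\dots,2w\}$ are used. Indeed, $F_i$, $F_{i+1}$ and the datum read between them involve at most $2w+1$ blocks. Once $F_i$ uses only blocks in $S$, we can rename the rest of the run, fixing the blocks of $F_i$, to bring the others into $S$. We may then also assume that every step has $K\subseteq S$.

Define an automaton $\mathcal A'$ of depth $k-1$. Its states are $Q\times(S\cup\{*\})$, so there are $2n(w+1)$ of them. Its letters are the triples $(a,s,K)$ with $a\in\Sigma$, $s\in S$ and $K\subseteq S$. Write $t^K=t$ for $t\in K$, and $t^K=*$ otherwise. To obtain $\delta'((q,t),(a,s,K),l)$, take
$$\delta(q,a,l+1)\ \text{ if }t=s,\qquad \delta(q,a,0)\ \text{ if }t\ne s,$$
and replace each atom $p$ by $(p,t^K)$ and each atom ${\downarrow}p$ by ${\downarrow}(p,s^K)$.

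For $d\in\mathbb N^{k-1}$, decode the threads of $\mathcal A'$ by
$$\pi((q,t),d)=(q,(t,d))\quad(t\in S),\qquad \pi((q,*),d)=(q,*).$$
Consider a thread $\theta$ of $\mathcal A'$ reading $((a,s,K),e)$. Under $\pi$, its transition condition becomes exactly the condition for $\pi(\theta)$ in a forgetful step that reads $(a,(s,e))$ and uses the set $K$. This has two consequences.

First, $\pi$ maps runs of $\mathcal A'$ without dummy register values to forgetful runs of $\mathcal A$.

Second, the given run lifts to $\mathcal A'$. Let $E\subseteq\mathbb N^{k-1}$ be obtained by deleting the first coordinate from all data stored or read in that run. This set is finite and nonempty. Let $H_i$ consist of all threads with register value in $E$ whose image under $\pi$ lies in $F_i$. Then $\pi(H_i)=F_i$ and $H_i\to H_{i+1}$.

The lifted run has $T_{k-1}(2n(w+1))$ steps, so $H_0$ has an infinite run. Its image is an infinite forgetful run from $F_0$. Lemma 1(3) now gives $\operatorname{life}(F_0)=\infty$. ∎

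### 3.3 Extracting a narrow run

**Proposition 3.** Put $L_0=1$ and $L_{r+1}=L_r+W_k(n,(n+1)L_r)$. Then $T_k(n)\le L_{n+1}$.

*Proof.* Consider a run $F_0\to\cdots\to F_m$ of an $n$-state automaton with $\operatorname{life}(F_0)<\infty$. Every $F_i$ then has finite life. Let $e_i$ be the datum read from $F_i$. Let $c_i(q)$ be the number of blocks in which $F_i$ has a thread in state $q$. A *window* of length $L$ is a set of $L$ consecutive indices in $\{0,\dots,m\}$.

We prove the following for $r=0,\dots,n+1$.

> $(P_r)$ Every window of length $L_r$ contains an index $i$ at which at least $r$ states $q$ satisfy $c_i(q)\le L_r$.

Since there are only $n$ states, $(P_{n+1})$ implies $m<L_{n+1}$. Together with Lemma 1(1), this proves the proposition.

Statement $(P_0)$ is trivial. Assume $(P_r)$, and suppose that a window $I$ of length $L_{r+1}$ violates $(P_{r+1})$. Let $K$ be the set of blocks read in the steps inside $I$, so that $|K|<L_{r+1}$. By (1), the configurations $G_i=F_i^K$, for $i\in I$, form a run.

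Call $i\in I$ *marked* if at least $r$ states satisfy $c_i(q)\le L_r$. By the choice of $I$, there are then exactly $r$ such states, which we call *rare*. Every other state $q$ has $c_i(q)>L_{r+1}$. It therefore occurs in a block outside $K$, and so $(q,*)\in G_i$.

Let $i_0$ be the first marked index. By $(P_r)$, it is among the first $L_r$ indices of $I$. For $i\ge i_0$ in $I$, define $K_i\subseteq K$ as follows.

- If $i$ is marked, $K_i$ consists of the blocks of $K$ in which $F_i$ has a rare state.
- Otherwise, $K_i$ is $K_{i-1}$ together with the block of $e_{i-1}$.

At a marked index, $|K_i|\le rL_r$. By $(P_r)$, every index $i\ge i_0$ in $I$ comes fewer than $L_r$ steps after a marked index. Hence $|K_i|\le(n+1)L_r$ throughout.

Let $H_i$ consist of the threads of $G_i$ whose register value is $*$ or lies in a block of $K_i$. At a marked index,
$$H_i=G_i^{K_i}=F_i^{K_i}.\tag{2}$$
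This is because a thread of $G_i$ in a block outside $K_i$ has a state $q$ that is not rare, so $(q,*)$ is already present.

If $i+1$ is marked, then $H_i\subseteq G_i\to G_{i+1}$ and (2) give $H_i\leadsto H_{i+1}$. If $i+1$ is unmarked, then $H_i\to H_{i+1}$, because the transition conditions for $H_i$ refer only to its own register values and to $e_i$.

Thus $H_{i_0}$ starts a forgetful run of width at most $(n+1)L_r$ with at least $L_{r+1}-L_r$ steps. By Lemma 2, it has infinite life. By (2) and Lemma 1(2), so does $F_{i_0}$. This is a contradiction. ∎

### 3.4 Solving the recurrence

For $k=1$, put $M_r=(n+2)L_r$. Then
$$M_{r+1}\le(n+2)(2^n+1)M_r^{2^n}\le M_r^{1+n+2^n}\le M_r^{2^{n+1}}.$$
Consequently,
$$T_1(n)\le(n+2)^{2^{(n+1)^2}}\le2^{2^{(n+2)^2}}.\tag{3}$$

For $k\ge2$, we prove $T_k(n)\le A_{k+1}(5n+6)$ by induction. Write $g=A_k$. This function is increasing and satisfies $g(x)\ge2^x$. For $x\ge6$ we have
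$$T_{k-1}(x)\le g^3(x).$$
When $k=2$, this follows from (3) and $(x+2)^2\le2^x$. When $k>2$, it follows from the induction hypothesis and $5x+6\le2^x$.

Put $x_r=2n((n+1)L_r+1)$. Then $6\le x_0=2n(n+2)\le g^{n+2}(1)$. With $y=g^3(x_r)$,
$$x_{r+1}=x_r+2n(n+1)T_{k-1}(x_r)\le x_r(1+y)\le y^2\le2^y\le g^4(x_r).$$
Therefore $T_k(n)\le x_{n+1}\le g^{5n+6}(1)=A_{k+1}(5n+6)$.

All initial configurations agree up to renaming. To decide nonemptiness, search for a run of $B=A_{k+1}(5n+6)$ steps from one of them, in the normal form from the proof of Lemma 1(1). This takes time elementary in $B$, $k$ and $|\mathcal A|$. Since $A_{k+1}(x+1)\ge2^{A_{k+1}(x)}$, the upper bounds of Theorem A follow.

## 4. Programs that safety automata can execute

### 4.1 Set programs

A *program* of depth $k$ has

- finitely many set variables, holding finite subsets of $\mathbb N^k$ and initially empty;
- finitely many control variables, with finite ranges and given initial values;
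- a *cursor* $e\in\mathbb N^k$, initially arbitrary;
- finitely many rules.

A rule requires given values of some control variables, assigns given values to some, and executes one of the following instructions, where $0\le j\le k$.

| Instruction | Effect |
|---|---|
| $\mathrm{move}_j$ | replace $e$ by any element of $[e]_j$ |
| $\mathrm{add}(X)$ | $X:=X\cup\{e\}$ |
| $\mathrm{del}_j(X)$ | $X:=X\setminus[e]_j$ |
| $\mathrm{copy}_j(X,Y)$ | $Y:=Y\cup(X\cap[e]_j)$ |
| $\mathrm{none}_j(X)$ | no effect; executable only if $X\cap[e]_j=\emptyset$ |

The instruction $\mathrm{move}_k$ does nothing. We require that no set variable is both a source and a target of copy instructions. An execution *aborts* when no rule can be executed. The *weight* of a program is its number of set variables plus the total size of the ranges of its control variables.

**Lemma 4.** From a program of weight $s$ and depth $k$, one can construct in polynomial time an automaton with $s+k+3$ states and no disjunctions, and also a safety sentence. Each has a nonempty language exactly when the program has an infinite execution.

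*Proof.* The letters are the rules. The datum at a position is the cursor before the rule is executed. For a rule $\rho$, let $j(\rho)=j$ if it executes $\mathrm{move}_j$, and let $j(\rho)=k$ otherwise.

*The automaton.* There is a state for each set variable $X$, and a thread $(X,d)$ represents $d\in X$. The transition $\delta(X,\rho,l)$ is

- false, if $\rho$ executes $\mathrm{none}_j(X)$ and $l\ge j$;
- true, if $\rho$ executes $\mathrm{del}_j(X)$ and $l\ge j$;
- $X\wedge Y$, if $\rho$ executes $\mathrm{copy}_j(X,Y)$ and $l\ge j$;
- $X$, otherwise.

There is a state $(v,c)$ for each value $c$ of each control variable $v$. It rejects rules that require another value of $v$, and otherwise passes to the state for the resulting value.

For $0\le j\le k$ there is a state $m_j$, whose transition is true if $l\ge j$ and false otherwise. A state $g$ has the transition $g\wedge{\downarrow}m_{j(\rho)}$, with the further conjunct ${\downarrow}X$ when $\rho$ executes $\mathrm{add}(X)$. The initial state takes the conjunction of the transitions of $g$ and of the states for the initial control values.

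There are no disjunctions, so successor configurations can be chosen least. By induction on the position, the least run records exactly the program variables, and it continues exactly as long as the word describes an execution.

*The sentence.* A property of rules abbreviates the disjunction of the rules that have it. Define
$$\theta_X=\Bigl(\bigvee_j\mathrm{del}_j(X)\wedge{\uparrow_j}\Bigr)\ \mathsf R\ \Bigl(\bigwedge_j\bigl(\mathrm{none}_j(X)\to\neg{\uparrow_j}\bigr)\wedge\bigwedge_{j,Y}\bigl(\mathrm{copy}_j(X,Y)\wedge{\uparrow_j}\to\mathsf X\theta_Y\bigr)\Bigr).$$
Only copy instructions occurring in the program are listed, so this recursion has depth at most two. The formula says that the stored datum, regarded as a member of $X$, violates no test before it is deleted, and that the same holds for its copies. Also define
$$\theta_{v,c}=(\text{assigns to }v)\ \mathsf R\ (\text{requires no value of }v\text{ other than }c).$$
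The sentence is the conjunction of the formulas $\theta_{v,c}$ for the initial control values and of all formulas
$$\mathsf G(\mathrm{add}(X)\to{\downarrow}\mathsf X\theta_X),\qquad \mathsf G(\text{assigns }c\text{ to }v\to\mathsf X\theta_{v,c}),\qquad \mathsf G(\rho\to{\downarrow}\mathsf X{\uparrow_{j(\rho)}}).$$
These conjuncts check precisely the set tests, the control requirements and the cursor movements. The implications negate only letters and data tests, so the sentence is safety. ∎

### 4.2 Converters and chains

An *open program* may also use instructions $?b$ and $!b$, which read and write a bit $b$. Both act on the cursor like $\mathrm{move}_0$.

Let $\tau_N=(0^{N-1}1)^\omega$. An open program *converts $N$ to $M$* if, on input $\tau_N$:

- **(C1)** the output of every execution is a prefix of $\tau_M$, possibly all of it;
- **(C2)** every infinite execution writes infinitely many bits;
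- **(C3)** an infinite execution exists.

Let $P_1,\dots,P_m$ be open programs with disjoint variables. In their *chain*, one component runs at a time, beginning with $P_m$. To read a bit, $P_i$ makes a request. If $i=1$, the answer is 1. Otherwise $P_{i-1}$ is started or resumed, and runs until it writes a bit, which is the answer. On answer $b$, the component $P_i$ must execute a rule with $?b$.

Every start or resumption begins with $\mathrm{move}_0$. The output of the chain is that of $P_m$. One additional control variable with $O(m)$ values implements this scheduling. If $P_m$ writes nothing, the chain is an ordinary program.

**Lemma 5.** Let $N_0=1$, and suppose that $P_i$ converts $N_{i-1}$ to $N_i$ for each $i<m$. Then the executions of the chain, restricted to $P_m$, are exactly the executions of $P_m$ on $\tau_{N_{m-1}}$. Infinite executions have infinite restrictions.

*Proof.* The case $m=1$ is immediate. For $m>1$, the induction hypothesis shows that the chain of $P_1,\dots,P_{m-1}$ satisfies (C1)–(C3) with $M=N_{m-1}$. By (C1), its answers are correct. By (C2), it cannot run forever on one request. By (C2) and (C3), it has an execution that answers all requests. ∎

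### 4.3 Reliable operations from a periodic input

Fix the input $\tau_N$. Let $S$ be a sequence of instructions that reads no input. We can repeat $S$ exactly $N-1$ times by "while the next bit is 0, do $S$". We can repeat it exactly $N$ times by "do $S$ until the next bit is 1". Each loop consumes one period of the input.

The macros below are *reliable* in the following sense. They have no infinite executions. Every execution that completes consumes whole periods and has the stated effect. Every stated outcome is possible.

**Remembering a block.** Define
$$\mathrm{mark}(R):\quad \mathrm{del}_0(R);\ \mathrm{add}(R)$$
$$\mathrm{goto}(R):\quad \mathrm{move}_0;\ \mathrm{del}_1(R);\ \mathrm{none}_0(R);\ \mathrm{add}(R).$$
After $\mathrm{mark}(R)$, each $\mathrm{goto}(R)$ puts the cursor at an arbitrary datum of the marked block.

**Creating a universe.** At the start, execute
$$N\text{ times }\{\mathrm{move}_0;\ \mathrm{none}_1(U);\ \mathrm{add}(U)\}.$$
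Now $U$ meets exactly $N$ blocks, which we call the *$U$-blocks*. It is never changed again.

**Picking a $U$-block.** The instruction set can test only non-membership. The known size of $U$ lets us test membership as well:
$$\begin{aligned}\mathrm{pick}:\quad&\mathrm{move}_0;\ \mathrm{mark}(R);\ \mathrm{copy}_0(U,Y);\ \mathrm{del}_1(Y);\\&N-1\text{ times }\{\mathrm{move}_0;\ \mathrm{del}_1(Y)\};\ \mathrm{none}_0(Y);\ \mathrm{goto}(R).\end{aligned}$$
Here $R$ and $Y$ are private to the macro, and $Y$ is empty between calls. The $N$ deletions empty $Y$ exactly when they enumerate the $N$ different $U$-blocks. So pick ends in an arbitrary $U$-block, and cannot end anywhere else.

**Counters with range $\{0,\dots,N\}$.** Represent a counter by sets $X,\bar X$ whose blocks partition the $U$-blocks. Its value is the number of blocks that meet $X$. Initialize it by $\mathrm{copy}_0(U,\bar X)$. An increment is
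$$\mathrm{pick};\ \mathrm{none}_1(X);\ \mathrm{add}(X);\ \mathrm{del}_1(\bar X),$$
and a decrement is symmetric.

To verify that the value is zero, use $\mathrm{none}_0(X)$. To verify that it is positive, decrement and then increment. Comparison with $N$ is symmetric. We thus have exact bounded counters.

With auxiliary counters, we can repeat a body $i$ or $N-i$ times for a counter value $i$. The bodies of these counter-controlled loops may themselves use macros.

## 5. The lower bound for nested data

**Lemma 6.** Suppose that a program $P$ of depth $k\ge1$ converts $N$ to $f(N)$ for every $N\ge1$. Then one can construct, in elementary time, a program $P^+$ of depth $k+1$ that converts $N$ to $f^N(1)$ for every $N\ge1$.

*Proof.* The program $P^+$ simulates a chain of $N$ copies of $P$, one in each $U$-block. It uses its own input only for the macros of §4.3. By taking a product, we may assume that $P$ has a single control variable, with initial value $c_0$.

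*Running one copy.* A block at depth $k+1$ is a copy of $\mathbb N^k$. Give $P^+$ the set variables of $P$, and increase every instruction subscript of $P$ by one. The resulting instruction acts inside the cursor's block exactly as the original does on $\mathbb N^k$. It neither inspects nor changes other blocks, and it keeps the cursor in its block.

*Storing control values.* Introduce a set $Z_c$ for each control value $c$ of $P$. The macro $\mathrm{save}(c)$ executes $\mathrm{del}_1(Z_c)$, and $\mathrm{add}(Z_{c'})$ for all $c'\ne c$. The macro load guesses $c$ and executes $\mathrm{none}_1(Z_c)$. It recovers exactly the value last saved in the current block.

*Numbering the copies.* After creating $U$, execute the following for $i=1,\dots,N$, using new sets $V,H,B,B'$:
$$\begin{aligned}&\mathrm{pick};\ \mathrm{none}_1(V);\ \mathrm{add}(V);\ \mathrm{mark}(H);\ \mathrm{save}(c_0);\\&i\text{ times }\{\mathrm{goto}(H);\ \mathrm{none}_2(B);\ \mathrm{add}(B)\};\\&N-i\text{ times }\{\mathrm{goto}(H);\ \mathrm{none}_2(B');\ \mathrm{add}(B')\}.\end{aligned}$$
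This enumerates the $U$-blocks as $u_1,\dots,u_N$. Inside $u_i$, the set $B$ meets exactly $i$ classes of the form $[e]_2$, and $B'$ meets exactly $N-i$.

*Finding a copy.* With a new set $Y'$, which is empty between calls, define
$$\begin{aligned}\mathrm{select}(i):\quad&\mathrm{pick};\ \mathrm{mark}(H);\\&\mathrm{copy}_1(B,Y');\ i\text{ times }\{\mathrm{move}_0;\ \mathrm{del}_2(Y')\};\ \mathrm{none}_0(Y');\ \mathrm{goto}(H);\\&\mathrm{copy}_1(B',Y');\ N-i\text{ times }\{\mathrm{move}_0;\ \mathrm{del}_2(Y')\};\ \mathrm{none}_0(Y');\ \mathrm{goto}(H).\end{aligned}$$
If pick chooses $u_j$, the macro can complete exactly when $j\le i$ and $N-j\le N-i$. So it reliably puts the cursor at an arbitrary datum of $u_i$.

*Simulating the chain.* A counter $i$, initially $N$, identifies the running copy. Begin with $\mathrm{select}(N)$ and load, and then execute the shifted rules of $P$.

To pass control to a neighbouring copy, save the current control value, decrement or increment $i$, execute $\mathrm{select}(i)$, and load. A bit being passed is kept in the finite control. Requests of copy 1 are answered with 1. A simulated reading rule moves the cursor by $\mathrm{move}_1$. When copy $N$ writes a bit, $P^+$ saves that copy's new control value, writes the bit, executes $\mathrm{select}(N)$, and loads.

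The initialization and all these operations are reliable. Hence every execution of $P^+$ simulates an execution of the chain with the same output, and an infinite execution simulates an infinite one. Conversely, every execution of the chain can be simulated. By Lemma 5, the chain satisfies (C1)–(C3) with $M=f^N(1)$, so $P^+$ does too. ∎

**Proof of the lower bounds in Theorem A.** Consider the program that repeatedly reads a bit $b$ and writes $0b$. It converts $N$ to $2N=A_1(N)$, and we regard it as having depth 1. By Lemma 6, for each $k$ there is a program of depth $k$ that converts every $N$ to $A_k(N)$.

Chain $n$ copies of this program, followed by one last component. By Lemma 5, the last component runs on $\tau_N$, where
$$N=A_k^n(1)=A_{k+1}(n).$$

Given a deterministic counter machine, let the last component simulate it for at most $N$ steps, using the counters of §4.3. It loops forever if the machine halts within that time, and aborts otherwise. The chain has an infinite execution exactly when the machine halts within $A_{k+1}(n)$ steps.

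Now apply Lemma 4. The reduction is polynomial for fixed $k$, and primitive recursive when $k$ varies. This proves the hardness statements for both automata and sentences.

Finally, let the last component instead read up to the first 1 and then abort. The chain then has weight $O_k(n)$. It has an execution of at least $A_{k+1}(n)$ steps, and no infinite execution. The automaton of Lemma 4 witnesses $T_k(c_kn)>A_{k+1}(n)$. ∎

## 6. The optimal exponent at depth one

We build a chain of $n+2$ converters, almost all of which raise the period to at least its $2^n$-th power. Each converter uses $\Theta(n)$ set variables. The key point is that the converters can share all but a constant number of them.

Let $h=n+2$ and $\kappa=2^h$. At depth 1, blocks are single data.

### Colours

A *colour* is a number in $\{0,\dots,\kappa-1\}$. We store colours in sets $C_{t,b}$, for $t<h$ and $b\in\{0,1\}$. A coloured datum belongs to $C_{t,b}$ exactly when bit $t$ of its colour is $b$.

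To read bit $t$ at the cursor, guess $b$ and execute $\mathrm{none}_1(C_{t,1-b})$. To write $b$ there, execute $\mathrm{del}_1(C_{t,1-b});\ \mathrm{add}(C_{t,b})$. Processing the bits in turn gives three reliable routines:

- set the cursor's colour to 0;
- increment the cursor's colour modulo $\kappa$, and report whether it overflowed;
- compare the colours of two marked data, moving between them by goto.

These routines have total weight $O(n)$, and they perform no input or output.

**Lemma 7.** Using these routines and additional weight $O(1)$, a program can convert every $N\ge1$ to $\binom{N+\kappa-1}{\kappa-1}$.

*Proof.* Create a universe $U$, giving each new element colour 0. Then repeat the following round forever.

1. Pick $p\in U$, mark it, and set $V:=\{p\}$.
2. Repeat $N-1$ times: pick $d\in U$, check that $d\notin V$, and add it to $V$. Compare its colour with that of $p$. Abort if it is smaller, and reset it to 0 if it is equal.
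3. Increment the colour of $p$ modulo $\kappa$. Write 1 if it overflowed, and 0 otherwise.

A round has no infinite execution, and it can complete exactly when $p$ has minimum colour.

List the colours of $U$ as a nonincreasing sequence. A completed round increments the first occurrence of the minimum and sets all later entries to 0. This produces the lexicographically next nonincreasing sequence. The only exception is the last sequence $(\kappa-1,\dots,\kappa-1)$, which returns to $(0,\dots,0)$ with an overflow.

There are $\binom{N+\kappa-1}{\kappa-1}$ such sequences, so (C1)–(C3) follow. ∎

### Sharing the colours

Chain $n+2$ of these converters, using one common copy of the colour sets and routines. When a converter creates an element of its universe, it also executes $\mathrm{none}_1(E);\ \mathrm{add}(E)$ on a shared set $E$, before colouring the element. This forces the universes to be disjoint.

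Each converter reads and changes colours only in its own universe. A routine call is never interrupted by another converter, because the routines perform no input or output. The caller waits in its own control location, so no further storage for return addresses is needed.

Every execution therefore corresponds to an execution of the chain with private colour sets and routines. Conversely, any execution of the latter chain can be reproduced after renaming the data of each component separately, so that the universes become disjoint. Separate renaming is possible because the cursor is reset whenever control passes between components. Thus Lemma 5 still applies, and the total weight is $O(n)$.

The successive periods satisfy
$$N_0=1,\qquad N_1=\kappa,\qquad N_2=\binom{2\kappa-1}{\kappa-1}\ge\kappa^2.$$
For $N\ge\kappa^2$,
$$\binom{N+\kappa-1}{\kappa-1}=\prod_{i=1}^{\kappa-1}\frac{N+i}{i}\ge(N/\kappa)^{\kappa-1}\ge N^{(\kappa-1)/2}\ge N^{2^n}.$$
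Hence
$$N_{n+2}\ge2^{2^{n^2}}.\tag{4}$$

**Proof of Theorem B.** Append a component that reads up to the first 1 and then aborts. Lemmas 4 and 5 and inequality (4) give $T_1(c_1n)>2^{2^{n^2}}$ for some constant $c_1$. Together with (3), this proves the first statement.

By the space hierarchy theorem, some language $L$ is decidable in space $O(2^{n^2})$ but not in space $O(2^{n^2/2})$. Fix an always halting machine that decides $L$ within the first bound.

Encode the halves of its tapes as numbers, as in [15]. For an input $x$ of length $n$, this gives a deterministic counter machine with $O(1)$ counters and $O(n)$ instructions, including those that load $x$. Its counter values are bounded by
$$2^{O(2^{n^2})}\le2^{2^{(n+c)^2}}$$
for a constant $c$.

Build the chain above with parameter $n+c$. Append a component that simulates this counter machine, loops forever on acceptance, and aborts on rejection. Lemma 4 produces, in polynomial time, an automaton with at most $Cn$ states that is nonempty exactly when $x\in L$. Here $C$ is a constant.

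If $\varepsilon C^2<1/2$, a nonemptiness algorithm with the space bound in Theorem B would decide $L$ in space $O(2^{n^2/2})$. This is impossible. ∎

## 7. Data trees

We recall the model of [6]. A data tree is a finite or infinite binary tree in which each node has zero or two children. The root is internal, and each internal node carries a letter and a datum of depth 1.

Automata are as in §2, with two changes: each atom also names the child to which its thread is sent, and some states are designated final. A tree is accepted if configurations can be assigned to its nodes so that the root has the initial thread, all transition formulas are satisfied, and leaves have only final states.

**Proof of Theorem C.**

*Lower bound.* A reset machine has finitely many locations and counters, with the counters initially zero. Each location other than a designated target has one instruction and two possible successor locations. The instruction increments a counter, decrements a counter that must be positive, or resets a counter to zero. Reachability of the target is Ackermann-hard [16].

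Build an automaton with a state for each location $\ell$ and each counter $x$, and with no final states. Its initial state is the initial location. Its letters are the locations and a symbol $z_x$ for each counter $x$. The transitions are as follows.

- The target state always rejects.
- Any other location state $\ell$, reading the letter $\ell$, sends its two successors to the two children. If $\ell$ increments $x$, it also sends ${\downarrow}x$ to both children. If $\ell$ decrements $x$, its transition on $z_x$ is true. It rejects all other letters.
- A thread in state $x$ rejects $z_x$, and it rejects an increment of $x$ that carries its own datum. Its transition is true on a reset of $x$, on a decrement of $x$ that carries its own datum, and on $z_y$ for $y\ne x$. In all other cases it proceeds unchanged to both children.

Suppose the target is unreachable. Label the full binary tree by unfolding the machine. Use a fresh datum at each increment, and the datum of an existing $x$-thread at each decrement of $x$. The number of $x$-threads then always equals the value of $x$. If a decrement of $x$ is impossible, use the letter $z_x$. This ends all threads at that node, and the subtree below may be labelled arbitrarily. The resulting tree is accepted.

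Conversely, take an accepted tree and any computation of the machine. Follow the computation's choices down the tree. We maintain the invariant that the current node has a thread for the current location and, for each counter $x$, at least as many $x$-threads as the value of $x$.

Such a node is internal, because no state is final. Its letter must be the current location: if the computation decrements $x$, an $x$-thread exists and excludes $z_x$. An increment adds a new $x$-thread, a decrement removes at most one, and a reset trivially preserves the invariant. Since the target state rejects, the computation cannot reach the target.

So the automaton is nonempty exactly when the target is unreachable. The class Ackermann is closed under complement, which gives hardness.

*Upper bound.* Let $V_0$ contain all configurations. Let $V_{m+1}$ contain those that have only final states or have a transition to two members of $V_m$. This sequence is decreasing. Once two consecutive terms agree, it has reached its greatest fixed point, which consists of the configurations that have an accepting run on some tree, possibly a single leaf.

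Up to renaming, identify a configuration with a vector in $\mathbb N^{2^n-1}$ that counts, for each nonempty set of states, the data paired with exactly that set. Each $V_m$ is downward closed.

Membership in $V_m$ is witnessed by a tree with fewer than $2^m$ labelled nodes. If at least $2^m$ data have the same set of states, one of them is never read in this witness. Any number of further unread data can imitate it. Thus membership in $V_m$ depends only on the vector with its entries capped at $2^m$.

Whenever $V_m\ne V_{m+1}$, we can therefore choose $v_m\in V_m\setminus V_{m+1}$ with entries at most $2^{m+1}$. For $i<j$ we have $v_i\not\le v_j$, since otherwise $v_i\in V_j\subseteq V_{i+1}$. By the length bounds for Dickson's lemma [17; 8, §3.2], the length of a sequence with these two properties is bounded by an Ackermannian function of the dimension.

Each $V_m$ is computable in time elementary in $m$ and $|\mathcal A|$, so the fixed point is computable in Ackermannian time. It remains to check whether the initial configuration, reading its own datum, has a transition to two members of the fixed point. ∎
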